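\documentclass[a4paper,twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\rr}{{\bf r}}
\newcommand{\lw}{{\bf l}}

\title{A short proof of Deroin's theorem on the Poisson boundary of locally discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the Poisson boundary of a locally discrete group of circle diffeomorphisms by one argument, valid in every finite regularity and in the analytic case.
\end{abstract}

\section{Introduction}

We consider a countable group $G$ of diffeomorphisms of ${\bf S}^1={\bf R}/{\bf Z}$, some of which may reverse the orientation. We always assume that $G$ is \textit{non elementary}: it has no invariant probability measure. Its \textit{limit set} $\Lambda$ is the unique minimal nonempty closed invariant set.

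Let $k$ be a positive integer or $\omega$. A group $G$ of $C^k$-diffeomorphisms is \textit{strongly locally discrete} in the $C^k$-topology if no sequence in $G\setminus\{\mathrm{id}\}$ converges to the identity in this topology on an open interval meeting $\Lambda$. For $k=\omega$, convergence means uniform convergence of holomorphic extensions on a complex neighborhood of the interval, and analytic continuation makes the word ``strongly'' superfluous. This is the property used in~\cite{Deroin}. It is phrased there by means of a covering of $\Lambda$, and we compare the two wordings in section~\ref{S: remarks}.

Deroin~\cite{Deroin} proved that for $k=1,2,3,\omega$, under moment conditions, the Poisson boundary of such a group is a finite quotient of the circle. We give a shorter proof, based on the following observation. Up to an affine normalization, the random compositions \textit{converge} near a typical point. If two of them are close to the same limit and have the same normalization, they differ by an element close to the identity, so they are equal. Thus the position of the random walk is determined by a point of the circle and a scale, and few scales occur.

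\subsection{The circle as a boundary}\label{ss: boundary}

Fix a probability measure $\mu$ on $G$ such that every element of $G$ is a product of elements of its support. Let $g_1,g_2,\ldots$ be the coordinates on $(G^{\bf N},\mu^{\bf N})$, let $\sigma$ be the shift, and put
\[ \rr_n=g_1\cdots g_n,\qquad \lw_n=g_n\cdots g_1 .\]
A \textit{$(G,\mu)$-boundary} is a standard probability space $(B,m)$ with a measurable $G$-action and a map $b:G^{\bf N}\to B$ of law $m$, such that $b=g_1(b\circ\sigma)$ almost surely. The \textit{Poisson boundary} is the largest one: all other boundary maps are functions of its boundary map~\cite{Kaimanovich}.

The following facts are needed to state the theorem. They come from the work of Antonov, Ghys and Deroin--Kleptsyn--Navas~\cite{Antonov,Ghys,DKN}, and involve no smoothness, discreteness or moment condition.\footnote{They are usually stated for orientation preserving groups. In general, apply them to the orientation preserving subgroup $G_+$, with the law of the first return of the walk to $G_+$. Every $\mu$-stationary measure is stationary for this law. The cyclic group in (b) is the centralizer of $G_+$ among the orientation preserving homeomorphisms of the collapsed circle, so $G$ normalizes it.}

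\begin{itemize}
\item[(a)] There is exactly one probability measure $\nu$ on ${\bf S}^1$ which is stationary, i.e.\ $\int g\nu\,d\mu(g)=\nu$. Its support is $\Lambda$.
\item[(b)] Collapsing the gaps of $\Lambda$, and then dividing by a cyclic group of finite order $d$, gives a continuous equivariant map $p:{\bf S}^1\to{\bf S}$ onto a circle on which $G$ acts minimally and proximally. With $\nu'=p_*\nu$, the space $({\bf S},\nu')$ is a $(G,\mu)$-boundary, and $\nu'$-almost every fiber of $p$ has $d$ points.
\end{itemize}
We write $\xi:G^{\bf N}\to{\bf S}$ for the corresponding boundary map.

\subsection{Statement of the result}

Put $u_g=\log|g'|$. If $k=1$, fix $\tau\in(0,1]$ and let $|\cdot|_\tau$ be the $\tau$-H\"older seminorm. For all other $k$, put $\tau=1$. If $g$ is analytic, let $\rho(g)$ be the supremum of the $\rho$ for which $g$ has an injective holomorphic extension to $A_\rho=\{z\in{\bf C}/{\bf Z}: |\mathrm{Im}\,z|<\rho\}$. Define
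\[
M(g)=\begin{cases}
|u_g|_\tau & \text{if } k=1,\\
\max_{1\le s\le k-1}|u_g^{(s)}|_\infty & \text{if } 2\le k<\infty,\\
2/\rho(g)+\sup_{A_{\rho(g)/2}}|g''/g'| & \text{if } k=\omega.
\end{cases}
\]

\begin{theorem}\label{T: main}
Let $G$ be a countable non elementary group of $C^k$-diffeomorphisms of the circle, strongly locally discrete in the $C^k$-topology. Let $\mu$ be a probability measure whose support generates $G$ as a semigroup, with
\begin{equation}\label{eq: moment}
\int\big(|u_g|_\infty+\log^+M(g)\big)\,d\mu(g)<\infty .
\end{equation}
Then $({\bf S},\nu')$ is the Poisson boundary of $(G,\mu)$.
\end{theorem}

Let us check that this contains all four cases of~\cite[Theorem 1.1]{Deroin}. That theorem assumes that $\mu$ has finite entropy and that some H\"older seminorm of $u_g$ is integrable. Since $u_g$ vanishes somewhere, $|u_g|_\infty$ is then integrable. For $k=1,2,\omega$, its moment hypotheses give $\int M\,d\mu<\infty$ directly. For $k=3$, it assumes that $|Sg|_\infty$ is integrable, where $Sg=u_g''-\frac12(u_g')^2$ is the Schwarzian derivative. At a maximum point of $|u_g'|$ we have $u_g''=0$. Hence
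\[ |u_g'|_\infty^2\le 2|Sg|_\infty,\qquad\text{and so}\qquad |u_g''|_\infty\le 2|Sg|_\infty ,\]
which again gives $\int M\,d\mu<\infty$.

Theorem~\ref{T: main} needs no entropy assumption. It also covers every finite $k$, which answers the first question of~\cite[Section 6]{Deroin}.

\subsection{Relation to earlier work}

The idea of sorting random compositions by position and derivative, and then invoking discreteness, is taken from~\cite{Deroin}, which follows Ledrappier's approach to discrete matrix groups (see~\cite{Ledrappier}). In~\cite{Deroin} the distortion of the compositions is bounded, and then made small by precomposing with a high power of a contraction. This requires a hyperbolic fixed point in $\Lambda$, a linearization theorem at that point in each regularity, and estimates on overlapping images. The logarithmic derivative, the Schwarzian derivative and the analytic case are then treated in turn. Here none of these steps is needed. We let the nonlinear parts of two compositions cancel each other, and we condition on the boundary point, so that their images share a prescribed point. Apart from (a) and (b), we use only the ergodic theorem and elementary analysis.

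The individual tools are classical. Lemma~\ref{L: criterion} is a form of Kaimanovich's conditional entropy criterion~\cite{Kaimanovich}, close to the one used by Lyons and Peres~\cite{LP}. Lemma~\ref{L: exponent} is Baxendale's theorem~\cite{Baxendale} on the circle, and the spectral argument we give for it goes back to Furstenberg's work on random matrices~\cite{Furstenberg}. We include both proofs for completeness. Lemma~\ref{L: linearization} is Koenigs's construction in non-stationary form (compare~\cite{GK}). It starts with the usual distortion induction of Schwartz and Sacksteder, which also appears in~\cite{Deroin}.

More recently, He, Jiao and Xu~\cite{HJX} proved the corresponding equality of entropies for $k=1$ and finitely supported $\mu$, without requiring the support to generate a group as a semigroup. Their work relies on a structure theory of random walks on the circle. In the other direction, Gilabert Vio, Kravaris and Silva~\cite{GKS} showed that the circle is not the Poisson boundary of Thompson's group $T$.

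\section{A counting criterion}

This section holds for any boundary $({\bf S},\nu')$, with boundary map $\xi$.

\begin{lemma}\label{L: criterion}
Let $Q_n(\xi)\subset G$ be sets depending measurably on $\xi$. Suppose that $|Q_n(\xi)|\le N_n$ almost surely, where $\log N_n=o(n)$, and that
\[ \limsup_n\PP\big(\rr_n\in Q_n(\xi)\big)>0 .\]
Then $({\bf S},\nu')$ is the Poisson boundary.
\end{lemma}

\begin{proof}
Let $(B,m)$ be the Poisson boundary and $b$ its boundary map. We have $b=\rr_n(b\circ\sigma^n)$, with $b\circ\sigma^n$ independent of $g_1,\ldots,g_n$. So for $\gamma=\gamma_1\cdots\gamma_n$,
\begin{equation}\label{eq: cylinders}
\PP(g_1=\gamma_1,\ldots,g_n=\gamma_n\mid b)=\mu(\gamma_1)\cdots\mu(\gamma_n)\,\frac{d\gamma m}{dm}(b),
\end{equation}
and likewise with $(\xi,\nu')$ in place of $(b,m)$. These densities exist and are positive, because the measures are stationary and the support of $\mu$ generates $G$ as a semigroup. The ratio
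\[ R(\gamma)=\frac{d\gamma m}{dm}(b)\Big/\frac{d\gamma\nu'}{d\nu'}(\xi) \]
is a function of $b$, and
\begin{equation}\label{eq: ratio}
\PP(\rr_n=\gamma\mid b)=R(\gamma)\,\PP(\rr_n=\gamma\mid\xi).
\end{equation}
Put $R_n=R(\rr_n)$. The chain rule gives $R_n=\prod_{j<n}R_1\circ\sigma^j$, and \eqref{eq: ratio} gives $\EE(1/R_1)=1$. By Jensen's inequality, $\delta=\EE\log R_1$ lies in $[0,\infty]$, and vanishes only if $R_1=1$ almost surely. By the ergodic theorem, $\frac1n\log R_n\to\delta$ almost surely.

Suppose that $\delta>0$, and choose $0<c<\delta$. By \eqref{eq: ratio}, if $R(\gamma)\ge e^{cn}$ then $\PP(\rr_n=\gamma\mid\xi)\le e^{-cn}$. Given $\xi$, the elements of $Q_n(\xi)$ satisfying this last inequality have total probability at most $N_ne^{-cn}$. Therefore
\[ \PP\big(\rr_n\in Q_n(\xi)\big)\le N_ne^{-cn}+\PP(R_n<e^{cn})\longrightarrow0, \]
contrary to the hypothesis.

So $R_n=1$ almost surely for all $n$. If $\mu^{*n}(\gamma)>0$, then $\PP(\rr_n=\gamma\mid b)>0$, and it follows that $R(\gamma)=1$ almost surely. By \eqref{eq: cylinders}, $\PP(C\mid b)=\PP(C\mid\xi)$ for all cylinders $C$, hence for all events $C$. Taking for $C$ the events determined by $b$, we see that $b$ is a function of $\xi$.
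\end{proof}

\section{Lyapunov exponent and random linearization}

In this section we use \eqref{eq: moment}, but not discreteness. Let $x$ be a random point of law $\nu$, independent of the $g_n$. We lift $x$ to $[0,1)$ and the $g_n$ to ${\bf R}$, without changing notation, and put
\[ x_n=\lw_n(x),\qquad a_n=\lw_n'(x),\qquad \Phi_n(y)=\frac{\lw_n(y)-x_n}{a_n}. \]

\begin{lemma}\label{L: exponent}
There is $\lambda<0$ such that $\frac1n\log|a_n|\to\lambda$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{eq: moment}, the function $\chi=\int u_g\,d\mu(g)$ is continuous. As the only stationary measure, $\nu$ is ergodic, so the ergodic theorem gives the convergence with $\lambda=\int\chi\,d\nu$. Uniqueness also forces $\frac1n\sum_{j<n}\mu^{*j}*\mathrm{Leb}$ to converge weakly to $\nu$. Consider the unitary operators $U_gf=|g'|^{1/2}f\circ g$ on $L^2({\bf S}^1,\mathrm{Leb})$ and their average $T=\int U_g\,d\mu(g)$. The chain rule and Jensen's inequality give
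\[ \lambda=\lim_n\frac1n\,\EE\int_0^1\log|\lw_n'(y)|\,dy\le\liminf_n\frac2n\log\langle T^n1,1\rangle . \]
It is thus enough to show that the spectral radius of $T$ is less than $1$.

Otherwise, since $\|T\|\le1$, the boundary of the spectrum contains a number $z$ of modulus $1$. There are then unit vectors $f_j$ with $Tf_j-zf_j\to0$, and
\[ \int\|U_gf_j-zf_j\|^2\,d\mu(g)=2-2\,\mathrm{Re}\,\langle Tf_j,zf_j\rangle\longrightarrow0 .\]
Now $|U_gf_j|^2dy$ is the image of the probability measure $|f_j|^2dy$ under $g^{-1}$. So any weak limit point of these probability measures is invariant under the support of $\mu$, hence under $G$. This is impossible.
\end{proof}

\begin{lemma}\label{L: linearization}
There is a random radius $r>0$ such that, almost surely, $\Phi_n$ converges in the $C^k$-topology on $[x-r,x+r]$ to a map $\Phi$ with $\Phi'>0$. For $k=\omega$, the $\Phi_n$ are holomorphic and converge uniformly on the closed disc of center $x$ and radius $r$.
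\end{lemma}

\begin{proof}
Write $u_n=u_{g_n}$ and $M_n=M(g_n)$. By \eqref{eq: moment} and the Borel--Cantelli lemma, $\log^+M_n=o(n)$ almost surely. So by lemma~\ref{L: exponent},
\[ \Sigma=\sum_{j\ge0}M_{j+1}|a_j|^\tau<\infty .\]
Define $r$ by $(er)^\tau(1+\Sigma)=1$, and let $D=[x-r,x+r]$. We have
\begin{equation}\label{eq: series}
\Phi_n(y)=\int_x^ye^{v_n},\qquad\text{where}\quad v_n(y)=\sum_{j<n}\big(u_{j+1}(\lw_j(y))-u_{j+1}(x_j)\big).
\end{equation}
We show by induction that $|v_n|\le1$ on $D$. We have $v_0=0$. If the bound holds for $v_0,\ldots,v_n$, then for $j\le n$ and $y\in D$,
\begin{equation}\label{eq: bounds}
|\lw_j(y)-x_j|\le er|a_j|,\qquad |u_{j+1}(\lw_j(y))-u_{j+1}(x_j)|\le M_{j+1}(er|a_j|)^\tau .
\end{equation}
Summing gives $|v_{n+1}|\le(er)^\tau\Sigma<1$. So \eqref{eq: bounds} holds for every $j$, and $v_n$ converges uniformly on $D$. This proves the lemma for $k=1$.

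For $k=\omega$, take for $D$ the closed disc instead. As $er|a_j|M_{j+1}<1$, the first bound in \eqref{eq: bounds} places $\lw_j(D)$ in the strip $|\mathrm{Im}\,z|<\rho(g_{j+1})/2$. On this strip $g_{j+1}$ and $u_{j+1}$ extend holomorphically, and $|u_{j+1}'|\le M_{j+1}$. The same induction therefore defines $\lw_n$ on $D$ for every $n$, and shows that $v_n$ converges uniformly there.

For $2\le k<\infty$, suppose that $v_n$ converges in $C^{s-1}(D)$, where $1\le s\le k-1$. Since $\lw_j'=a_je^{v_j}$, the derivatives of $\lw_j$ of orders $1,\ldots,s$ are $O(|a_j|)$ on $D$. Each term of the chain rule for $(u_{j+1}\circ\lw_j)^{(s)}$ is a derivative of $u_{j+1}$ of order between $1$ and $s$, multiplied by one or more of these derivatives. As $a_j$ is bounded, this gives $(u_{j+1}\circ\lw_j)^{(s)}=O(M_{j+1}|a_j|)$, which is summable. So $v_n$ converges in $C^s(D)$. By induction it converges in $C^{k-1}(D)$, and \eqref{eq: series} concludes the proof.
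\end{proof}

\section{Discreteness: proof of the theorem}

For a compact interval $I\subset{\bf R}$ and finite $k$, put $\mathcal F(I)=C^k(I,{\bf R})$. For $k=\omega$, let $\mathcal F(I)$ be the space of continuous functions on the closed disc with diameter $I$ which are holomorphic inside and real on $I$, with the uniform norm. In both cases $\mathcal F(I)$ is a separable Banach space. We also write $\Lambda$ for the lift of the limit set to ${\bf R}$.

\begin{lemma}\label{L: separation}
Let $z\in\Lambda$ be an interior point of $I$, and let $\Psi\in\mathcal F(I)$ satisfy $\Psi'(z)>0$. Then $\Psi$ has an open neighborhood $\mathcal U$ such that, for all real numbers $y$ and $a\ne0$, at most one $g\in G$ has a lift with $(g-y)/a\in\mathcal U$.
\end{lemma}

\begin{proof}
Otherwise there are elements $f_j\ne h_j$ of $G$ and affine maps $\alpha_j$ such that, for suitable lifts, $\varphi_j=\alpha_j\circ f_j$ and $\psi_j=\alpha_j\circ h_j$ both tend to $\Psi$. For large $j$, the local inverses $\psi_j^{-1}$ are defined on a fixed neighborhood of $\Psi(z)$, and they converge there to $\Psi^{-1}$ in the $C^k$-topology. (For $k=\omega$ the neighborhood is complex, and this follows from Rouch\'e's theorem.) Hence the nontrivial elements
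\[ h_j^{-1}\circ f_j=\psi_j^{-1}\circ\varphi_j \]
converge to the identity on a neighborhood of $z$. This contradicts discreteness.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T: main}]
By countability, there is an interval $I$ with rational endpoints for which the event
\[ \Omega=\{x\in\mathrm{int}\,I,\ |I|\le r\} \]
has positive probability. Since $x\in\Lambda$ almost surely, the interior of $I$ meets $\Lambda$. On $\Omega$, lemma~\ref{L: linearization} gives $\Phi_n\to\Phi$ in $\mathcal F(I)$. By separability, almost every value of $\Phi$ on $\Omega$ belongs to the support of its law given $\Omega$. Choose such a value $\Psi$, and let $\mathcal U$ be given by lemma~\ref{L: separation}. Choose $\varepsilon>0$ and an open neighborhood $\mathcal V$ of $\Psi$ such that $t\mathcal V\subset\mathcal U$ for $1\le t\le e^\varepsilon$. The event $\Omega'=\Omega\cap\{\Phi\in\mathcal V\}$ has positive probability.

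For $\eta\in{\bf S}$, let $Q_n(\eta)$ be the set of $g\in G$ having a lift with $(g-y)/a\in\mathcal U$, for some $y\in{\bf R}$ lying over $\eta$ and some
\[ a\in\Delta_n=\{\pm e^{j\varepsilon}:\ j\in{\bf Z},\ |j|\le n^2\}. \]
For fixed $g$, the set $\{\eta: g\in Q_n(\eta)\}$ is the image under $p$ of an open set, hence is Borel. Only the class of $y$ modulo $1$ matters in the definition. So lemma~\ref{L: separation} and (b) give, for $\nu'$-almost every $\eta$,
\[ |Q_n(\eta)|\le 2d\,(2n^2+1). \]

Almost surely on $\Omega'$, for all large $n$, we have $\Phi_n\in\mathcal V$, and by lemma~\ref{L: exponent} we can write $a_n=ta$ with $a\in\Delta_n$ and $1\le t\le e^\varepsilon$. Then $(\lw_n-x_n)/a=t\Phi_n\in\mathcal U$, where $x_n$ lies over $\lw_n(p(x))$. Consequently
\[ \liminf_n\PP\big(\lw_n\in Q_n(\lw_n(p(x)))\big)\ge\PP(\Omega')>0 .\]
The pairs $(\lw_n,p(x))$ and $(\rr_n,\xi\circ\sigma^n)$ both have law $\mu^{*n}\otimes\nu'$, and $\rr_n(\xi\circ\sigma^n)=\xi$. So the probability on the left equals $\PP(\rr_n\in Q_n(\xi))$, and lemma~\ref{L: criterion} finishes the proof.
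\end{proof}

\section{Remarks and an open question}\label{S: remarks}

\begin{enumerate}
\item In~\cite{Deroin}, discreteness is required on each member of some covering of $\Lambda$ by intervals. These intervals are tacitly small, since the proof there contradicts discreteness by means of a sequence converging on one small interval around a point of $\Lambda$. Our definition implies the covering condition. The converse holds as soon as one member $J$ of the covering satisfies $p(\overline J)\ne{\bf S}$. Indeed, let $U$ be an open interval meeting $\Lambda$. By proximality on ${\bf S}$, the interval $\overline J$ has images under $G$ which are arbitrarily short in the circle obtained by collapsing the gaps. The action on that circle is minimal, so $h(\overline J)\subset U$ for some $h\in G$. If $f_j\to\mathrm{id}$ on $U$, then $h^{-1}f_jh\to\mathrm{id}$ on $J$, and so $f_j=\mathrm{id}$ for large $j$.

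\item Some such restriction on the covering is necessary for the theorem to be true. Let $\Gamma\subset\mathrm{PSL}(2,{\bf R})$ be a non elementary Schottky group with limit set $\Lambda$. Take disjoint closed intervals $K,K'$ in the interior of a fundamental domain of $\Gamma$ in ${\bf S}^1\setminus\Lambda$. Take a smooth diffeomorphism $f$ supported in $K$ which has a fixed point of multiplier $2$. Then $G=\langle\Gamma,f\rangle$ is the wreath product ${\bf Z}\wr\Gamma$, and $J={\bf S}^1\setminus K'$ covers $\Lambda$. An element which is $C^1$-close to the identity on $J$ has trivial image in $\Gamma$, as one sees on $\Lambda$. It is then trivial, as one sees from its multipliers at the translates of the fixed point. However, for finitely supported $\mu$, the limit lamp configuration~\cite[Section 6]{KV} defines a boundary on which $f$ has no fixed point, whereas $f$ acts trivially on ${\bf S}$. So ${\bf S}$ is not the Poisson boundary.

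\item Can \eqref{eq: moment} be replaced by finiteness of the entropy of $\mu$? This is so for Zariski dense discrete subgroups of semisimple Lie groups, by a theorem of Chawla, Forghani, Frisch and Tiozzo~\cite{CFFT}.
\end{enumerate}

\end{document}
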